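\documentclass[prd,aps,a4paper,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\zh}{\hat{\bm z}}
\begin{document}

\title{Gravitational waveform modes of arbitrary multipole order for eccentric binary black holes with aligned spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive one explicit formula for the source-moment part of every $(\ell,m)$ mode of a spin-aligned binary black hole. It holds for any mass ratio and for bound or unbound equatorial orbits, with no expansion in the eccentricity. The modes with even $\ell+m$ are obtained to relative second post-Newtonian (2PN) order and those with odd $\ell+m$ to relative 1.5PN order, spins included. Counted from the Newtonian quadrupole, each multipole is therefore given through $(\ell/2+1)$PN order. The \texttt{SEOBNREHM} model uses four modes at 2PN order, and the best existing modes for general orbits stop at 3PN order. Our formula goes beyond both for every $\ell\ge5$. It also contains the leading term of every power of the spins in every mode. For the $(2,2)$ mode on an eccentric orbit these terms sum to an algebraic function, which includes the 3.5PN cubic and 4PN quartic terms. We check the formula against known results for $\ell=1,2,3$ and $5$. The work is analytical, and no comparison with numerical relativity is made.
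\end{abstract}
\maketitle

\section{Introduction}

Since the first detection of gravitational waves \cite{GW150914}, the analysis of binary black hole (BBH) signals has depended on accurate waveform models. Many of them use the effective-one-body (EOB) formalism \cite{BD99}, which resums post-Newtonian (PN) results and is calibrated to numerical relativity (NR). Their inspiral modes are written in the factorized form of Ref.~\cite{DIN}.

The $(2,2)$ mode carries most of the radiation, but the mode of order $\ell$ is suppressed only by about $\ell-2$ powers of the orbital velocity. On an eccentric orbit this velocity is large at periastron. Events such as GW190521 \cite{GW190521} have thus motivated models with both eccentricity and higher modes.

Liu, Cao and Zhu \cite{LCZ} built such a model, \texttt{SEOBNREHM}, from the 2PN modes $(2,2)$, $(2,1)$, $(3,3)$ and $(4,4)$ for general equatorial orbits. Other eccentric EOB models were developed in Refs.~\cite{CN,Khalil,v4EHM}. The PN modes for general orbits are now known to 3PN order, without spin \cite{Mishra,Boetzel,Ebersold} and with spin \cite{HK}. Ref.~\cite{GKB} transformed them to EOB coordinates for \texttt{SEOBNRv5EHM}. The latest model, \texttt{SEOBNRv6EHM} \cite{v6}, provides six modes with relative 1PN eccentric corrections, and its flux is built from quasi-circular modes up to $\ell=8$. Results beyond 3PN order are available in special situations. These include circular orbits \cite{Henry,HMK}, radial infall \cite{radial}, the quadrupole and octupole of weak-field scattering \cite{BDG}, and small mass ratios \cite{Laxman}.

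Less is known for arbitrary $\ell$. The 1PN mass moments are known for general orbits \cite{JS} and the 1PN current moments for circular orbits \cite{DIN}. At 2PN order, Blanchet, Damour and Iyer \cite{BDI} evaluated the cubically nonlinear term for any $\ell$, and the remaining terms for the circular quadrupole. The 2PN quadrupole for general orbits followed in Refs.~\cite{WW,GI}. Spin effects are known for any $\ell$ at leading order up to the cubic terms \cite{BBF,Marsat}, and at next-to-leading order for low multipoles \cite{BBF,PRR,BMB}. Siemonsen, Steinhoff and Vines \cite{SSV} obtained the leading terms of all powers of the spins for circular orbits.

In this paper we treat all $\ell$ and general equatorial orbits at once. We use the generation formalism of Refs.~\cite{B95,BDI} and the linearized Kerr source of Refs.~\cite{VS,SSV}. The new results are the complete 2PN mass moments, the 1PN current moments with their next-to-leading spin-orbit terms, and the eccentric modes to all orders in spin. Sec.~\ref{sec2} gives the waveform. Secs.~\ref{sec3} and \ref{sec4} compare the $(2,2)$ mode and the higher modes with known results. Sec.~\ref{sec5} is a summary, and the appendices contain the derivations. We set $G=c=m_1+m_2=1$.

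\section{Multipolar waveform for eccentric binary black holes}\label{sec2}

\subsection{Dynamics}

Let $\nu=m_1m_2$ and $\delta=m_1-m_2$. The spins have constant magnitude and are $\bm S_A=m_Aa_A\zh$, with $a_A=m_A\chi_A$ for $A=1,2$. We define
\begin{equation}
a_\pm=a_1\pm a_2,\qquad a_*=m_2a_1+m_1a_2 .
\end{equation}
We use harmonic coordinates and the covariant spin supplementary condition. The separation $\bm x=\bm y_1-\bm y_2=r\bm n$ lies in the plane $z=0$ and has azimuth $\phi$. We write $\bm v=\dot{\bm x}$, $\Omega=\dot\phi$ and $L=r^2\Omega$.

At leading PN order in each power of the spins, the Lagrangian of Ref.~\cite{SSV} reduces on the equatorial plane to
\begin{equation}
\frac{\mathcal L}{\nu}=\frac{v^2}{2}+\frac{1-2a_+\Omega}{R}+\frac{a_*}{2}\,\zh\cdot(\bm v\times\dot{\bm v}),
\qquad R=\sqrt{r^2-a_+^2},\label{Lag}
\end{equation}
for $r>|a_+|$. We vary it, reduce the order of the equation, and add the nonspinning 2PN terms \cite{LRR}:
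\begin{align}
\dot{\bm v}={}&-\frac{\bm x}{R^3}+\frac{2a_++a_*}{R^3}\,\bm v\times\zh-\frac{3a_*r\dot r}{R^5}\,\bm x\times\zh-\frac{\mathcal A\bm n+\mathcal B\bm v}{r^2},\label{eom}\\
\mathcal A={}&(1+3\nu)v^2-\tfrac32\nu\dot r^2-\frac{4+2\nu}{r}+\nu(3-4\nu)\left(v^4-\tfrac32v^2\dot r^2\right)+\tfrac{15}{8}\nu(1-3\nu)\dot r^4\nonumber\\
&-\frac{\nu(13-4\nu)v^2}{2r}-\frac{(2+25\nu+2\nu^2)\dot r^2}{r}+\frac{3(12+29\nu)}{4r^2},\nonumber\\
\mathcal B={}&-(4-2\nu)\dot r-\frac{\dot r}{2}\left[\nu(15+4\nu)v^2-3\nu(3+2\nu)\dot r^2-\frac{4+41\nu+8\nu^2}{r}\right].\nonumber
\end{align}
The time derivative along this motion is $D=\bm v\cdot\partial_{\bm x}+\dot{\bm v}\cdot\partial_{\bm v}$.

With $s_1=m_2$ and $s_2=-m_1$, the positions in the center-of-mass frame are \cite{BI,SSV}
\begin{align}
\bm y_A&=(s_A+P+P_2)\,\bm x+Q\,\bm v+\nu a_-\,\zh\times\bm v,\label{cm}\\
P&=\frac{\nu\delta}{2}\left(v^2-\frac1r\right),\qquad Q=-\frac74\nu\delta\dot r,\nonumber\\
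P_2&=\nu\delta\left[\frac{3-12\nu}{8}v^4+\frac{(19+12\nu)v^2-(1-6\nu)\dot r^2}{8r}+\frac{7-2\nu}{4r^2}\right].\nonumber
\end{align}
We also need the leading-order derivative $\dot P=-\nu\delta\dot r/(2r^2)$.

\subsection{Gravitational waveform modes}

The polarizations are decomposed as $h_+-ih_\times=\sum_{\ell m}{}_{-2}Y_{\ell m}h_{\ell m}$. The radiative moments that determine $h_{\ell m}$ are the $\ell$th derivatives of the source moments $I_L$ and $J_L$, plus nonlinear terms such as tails and memory. The nonlinear terms are separate functionals of the moments, listed to 3.5PN order in Ref.~\cite{FBI}. We do not evaluate them here. We compute the source-moment part $h^{\rm src}_{\ell m}$.

Let $f(\bm w)=|\bm w|^\ell\,\bar Y_{\ell m}(\bm w/|\bm w|)$, which is a harmonic polynomial of the point $\bm w$. Let $I$ and $J$ be the contractions of $I_L$ and $J_L$ with the constant tensor that sends the symmetric trace-free product $\hat w_L$ to $f(\bm w)$. With the sign convention of Refs.~\cite{Kidder,DIN}, the mode at distance $d_L$ is
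\begin{equation}
h^{\rm src}_{\ell m}=\frac{\nu}{d_L}\frac{8\pi}{(2\ell+1)!!}\sqrt{\frac{(\ell+1)(\ell+2)}{\ell(\ell-1)}}\;D^\ell Z_{\ell m},
\qquad \nu Z_{\ell m}=I+iK,\qquad K=\frac{2\ell}{\ell+1}J.\label{mode}
\end{equation}
Only $I$ contributes when $\ell+m$ is even, and only $K$ when it is odd.

For even $\ell+m$ we need the following quantities at $\bm w=\bm x$:
\begin{align}
f&=r^\ell\,\bar Y_{\ell m}(\tfrac\pi2,\phi),\qquad \chi=-imr\Omega f,\qquad f_v\equiv\bm v\cdot\nabla f=\frac{\ell\dot rf+\chi}{r},\nonumber\\
f_{vv}&\equiv v^iv^j\partial_{ij}f=\left[\ell(\ell-1)\dot r^2-2im(\ell-1)r\dot r\Omega+(\ell-m^2)r^2\Omega^2\right]\frac{f}{r^2},\nonumber\\
G_v&=r\dot rf-\frac{r^2f_v}{2\ell+1}.
\end{align}
For odd $\ell+m$, $f$ vanishes on the orbital plane and we need
\begin{equation}
\psi\equiv\partial_zf=\sqrt{\frac{(2\ell+1)(\ell^2-m^2)}{2\ell-1}}\;r^{\ell-1}\,\bar Y_{\ell-1,m}(\tfrac\pi2,\phi).
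\end{equation}
The masses and spins enter through
\begin{align}
c_n&=s_1^{n-1}-s_2^{n-1},\qquad b_n=s_1^n+s_2^n,\qquad g_n=b_n-\frac{2c_{n+2}}{n+1},\nonumber\\
\alpha_n&=a_1s_1^{n-1}-a_2s_2^{n-1},\qquad\beta_n=a_1s_1^n+a_2s_2^n,\nonumber\\
d_\ell&=\sum_{p=0}^\ell(-1)^p\binom{\ell}{p}\gamma_p\left[m_1m_2^{\ell-p}+(-1)^\ell m_2m_1^{\ell-p}\right].\label{massfun}
\end{align}
Here $\gamma_0=1$, $\gamma_1=-1$, and $\gamma_p=(p+1)(p+2)/(4p-2)$ for $p\ge2$. The functions $c_n$ and $b_n$ are those of Ref.~\cite{DIN}.

\subsection{The modes for a general equatorial orbit}

Our main result is that, for every $\ell\ge2$ and $|m|\le\ell$,
\begin{equation}
Z_{\ell m}=Z^{\rm K}_{\ell m}+
\begin{cases}
\mathcal S+\dfrac{D^2\mathcal R}{2(2\ell+3)}-\dfrac{4(2\ell+1)\,D\mathcal V}{(\ell+1)(2\ell+3)}+\dfrac{2(2\ell+1)\,D^2\mathcal T}{(\ell+1)(\ell+2)(2\ell+5)},&\ell+m\text{ even},\\[3mm]
i\,(\mathcal K_0+\mathcal K_S),&\ell+m\text{ odd}.
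\end{cases}\label{main}
\end{equation}
The first term contains the Newtonian moment and the leading term of every power of the spins (Appendix~\ref{appC}):
\begin{equation}
Z^{\rm K}_{\ell m}=\sum_{A=1}^2\frac{m_A}{\nu}\left[f+\frac{2is_A^2L}{\ell+1}\,\partial_zf+\left(\nu a_--\frac{2s_Aa_A}{\ell+1}\right)(\zh\times\bm v)\cdot\nabla f\right]_{\bm w=s_A\bm x+ia_A\zh}.\label{ZK}
\end{equation}
In this equation alone, the polynomial $f$ and its derivatives are evaluated at the indicated complex point.

The 1PN and 2PN corrections for even $\ell+m$ are (Appendix~\ref{appA})
\begin{align}
\mathcal S={}&\bigg\{\tfrac32c_{\ell+2}v^2-\frac{b_\ell}{r}+\tfrac78c_{\ell+4}v^4+\left(\tfrac92b_{\ell+2}+4\nu b_\ell-2\nu^2b_{\ell-2}\right)\frac{v^2}{r}+\frac{\nu^2b_{\ell-2}\dot r^2}{2r}\nonumber\\
&\quad-\frac{b_\ell+2d_\ell}{2r^2}+\frac{2(2-\nu)c_{\ell+2}}{\ell+1}\,\frac{v^2-\dot r^2}{r}+\ell c_{\ell-1}(P+P_2)+\frac{\ell(\ell-1)}{2}c_{\ell-2}P^2\nonumber\\
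&\quad+\tfrac32c_{\ell+1}\left[(\ell+2)Pv^2+2r\dot r\dot P\right]-\frac{\ell b_{\ell-1}P}{r}\bigg\}f\nonumber\\
&+\left[c_{\ell-1}Q+\frac{2(2-\nu)g_\ell}{\ell}\dot r\right]f_v+\frac{2r}{\ell-1}\left[c_\ell-\frac{(2-\nu)g_\ell}{\ell}\right]f_{vv},\label{S}\\
\mathcal R={}&\left[c_{\ell+2}+\tfrac32c_{\ell+4}v^2-\frac{b_{\ell+2}}{r}+(\ell+2)c_{\ell+1}P\right]r^2f+\frac{c_{\ell+4}\,D^2(r^4f)}{4(2\ell+5)},\label{R}\\
\mathcal V={}&\left[c_{\ell+2}+\tfrac12c_{\ell+4}v^2+\frac1r\left(b_{\ell+2}+2\nu b_\ell+\frac{7(\ell+2)}{4(\ell+1)}c_{\ell+2}\right)+(\ell+2)c_{\ell+1}P\right]G_v\nonumber\\
&+\frac{\delta}{4(2\ell+1)}\left\{(\ell+2)g_{\ell+1}\dot rf+\left[b_{\ell+1}+\frac{(\ell+2)(2\ell+3)}{\ell(\ell+1)}g_{\ell+1}\right]\chi\right\}\nonumber\\
&+\frac{\ell+1}{2\ell+1}c_{\ell+1}\dot Pr^2f+\frac{c_{\ell+4}\,D^2(r^2G_v)}{2(2\ell+5)},\label{V}\\
\mathcal T={}&c_{\ell+4}r^2\left[\dot r^2f-\frac{v^2f+2r\dot rf_v}{2\ell+3}+\frac{r^2f_{vv}}{(2\ell+1)(2\ell+3)}\right]\nonumber\\
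&-\frac{(\ell+2)\,rf}{(2\ell+1)(2\ell+3)}\left[\frac{\ell+1}{\ell+3}c_{\ell+4}+(2\ell+5)g_{\ell+2}\right].\label{T}
\end{align}
The 1PN and next-to-leading spin-orbit corrections for odd $\ell+m$ are (Appendix~\ref{appB})
\begin{align}
\mathcal K_0={}&\frac{2L}{\ell+1}\bigg\{\left[\tfrac12c_{\ell+3}v^2+\frac1r\left(b_{\ell+1}+2\nu b_{\ell-1}+\frac{2-\nu}{\ell}c_{\ell+1}\right)+(\ell+1)c_\ell P\right]\psi\nonumber\\
&\qquad+\frac{c_{\ell+3}}{\ell+2}\left[\frac{\ell+4}{2(2\ell+3)}D^2(r^2\psi)-D(r\dot r\psi)\right]\bigg\},\label{K0}\\
\mathcal K_S={}&\left[\tfrac32\alpha_{\ell+1}v^2-\frac{2\beta_{\ell-1}}{r}+(\ell-1)\alpha_{\ell-2}P\right]\psi+\frac{\alpha_{\ell+1}}{\ell+1}\left[\frac{\ell+9}{2(2\ell+3)}D^2(r^2\psi)-4D(r\dot r\psi)\right]\nonumber\\
&-\frac{2\nu a_-c_\ell}{\ell+1}\left[\left(\ell v^2+\frac1r\right)\psi-r\dot rD\psi\right].\label{KS}
\end{align}

To state the accuracy, let $\varepsilon\sim v\sim r^{-1/2}$. Dissipative terms start at relative 2.5PN order. Apart from them, symmetry allows terms $\varepsilon^k(a/r)^n$ in $Z_{\ell m}/r^\ell$ only when $k+n$ has the parity of $\ell+m$. Eqs.~(\ref{eom}), (\ref{mode}) and (\ref{main}) determine all terms with $k\le1$, and also those with $(k,n)=(2,0)$, $(3,0)$, $(4,0)$ and $(2,1)$. Other terms produced by $D$ are to be dropped.

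For black holes $a/r=O(\varepsilon^2)$. The first omitted conservative terms are then $(k,n)=(3,1)$ for even $\ell+m$ and $(5,0)$ for odd $\ell+m$. Hence the even modes are complete through relative 2PN order and the odd modes through relative 1.5PN order. These modes start at $(\ell/2-1)$PN and $(\ell/2-1/2)$PN order respectively, so both reach $(\ell/2+1)$PN order. Table~\ref{tab} compares this with earlier work.

\begin{table}[t]
\caption{PN order, counted from the Newtonian quadrupole, of the source-moment part of the modes for general orbits and arbitrary mass ratio. The last row also includes the leading term of every power of the spins.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$\ell$&2&3&4&5&6&7&8&$\ge9$\\\hline
\texttt{SEOBNREHM} \cite{LCZ} (four modes)&2&2&2&--&--&--&--&--\\
Refs.~\cite{Mishra,HK,GKB}&3&3&3&3&3&3&3&--\\
Eq.~(\ref{main})&2&2.5&3&3.5&4&4.5&5&$\ell/2+1$
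\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The factorized modes}

To use Eq.~(\ref{mode}) in an EOB model, one expresses $\bm x$ and $\bm v$ in EOB variables. The transformation is given in Refs.~\cite{BiniD,Khalil,GKB}, including the spin-orbit and spin-spin terms. For higher powers of the spins, the shift $\bm x=\bm q+\frac12a_*\zh\times\dot{\bm q}$ removes the acceleration from Eq.~(\ref{Lag}) and leads to the canonical variables of Ref.~\cite{VS}.

The additive construction of Ref.~\cite{LCZ} then extends to every mode:
\begin{equation}
h^{\rm F}_{\ell m}=T_{\ell m}e^{i\delta_{\ell m}}\left[h^{\rm src}_{\ell m}+h^{(N,\epsilon)}_{\ell m}\hat S_{\rm eff}\left(f_{\ell m}-f^{\rm src}_{\ell m}\right)\right].
\end{equation}
Here $h^{(N,\epsilon)}_{\ell m}$, $\hat S_{\rm eff}$, $T_{\ell m}$, $\delta_{\ell m}$ and $f_{\ell m}$ are the quasi-circular factors of Ref.~\cite{DIN}, and $f^{\rm src}_{\ell m}$ is the circular limit of $h^{\rm src}_{\ell m}/(h^{(N,\epsilon)}_{\ell m}\hat S_{\rm eff})$. The quasi-circular model is thus recovered exactly. As in Ref.~\cite{LCZ}, $T_{\ell m}$ accounts only for the circular part of the tail.

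\section{The $(2,2)$ mode}\label{sec3}

\subsection{Comparison with the 2PN quadrupole}

For $\ell=2$ we have $g_2=1/3$, $g_3=-\delta/2$, $g_4=3/5-2\nu$ and $d_2=2+5\nu$. We drop the spins and carry out the derivatives in Eq.~(\ref{main}). This gives
$I_{ij}=\nu\,[A\,x^{\langle i}x^{j\rangle}+B\,r^2v^{\langle i}v^{j\rangle}+2C\,r\dot r\,x^{\langle i}v^{j\rangle}]$, with
\begin{align}
A={}&1+\frac{29(1-3\nu)}{42}v^2-\frac{5-8\nu}{7r}+\frac{253-1835\nu+3545\nu^2}{504}v^4+\frac{2021-5947\nu-4883\nu^2}{756}\frac{v^2}{r}\nonumber\\
&-\frac{131-907\nu+1273\nu^2}{756}\frac{\dot r^2}{r}-\frac{355+1906\nu-337\nu^2}{252r^2},\nonumber\\
B={}&\frac{11(1-3\nu)}{21}+\frac{41-337\nu+733\nu^2}{126}v^2+\frac{5(1-5\nu+5\nu^2)}{63}\dot r^2+\frac{742-335\nu-985\nu^2}{189r},\nonumber\\
C={}&-\frac{2(1-3\nu)}{7}-\frac{13-101\nu+209\nu^2}{63}v^2-\frac{1085-4057\nu-1463\nu^2}{756r}.
\end{align}
This is the known 2PN quadrupole for general orbits \cite{WW,GI,LRR}.

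\subsection{All orders in spin and comparison with \texttt{SEOBNREHM}}

For $m=\ell$ the polynomial $f$ does not depend on $z$, and $(\zh\times\bm v)\cdot\nabla f=-iDf$. Eq.~(\ref{ZK}) then collapses to
\begin{equation}
Z^{\rm K}_{\ell\ell}=c_\ell f-i\left(\nu a_-c_{\ell-1}-\frac{2\alpha_\ell}{\ell+1}\right)Df.
\end{equation}
In these modes, all terms nonlinear in the spins come from the equation of motion.

For $\ell=2$, put $\zeta=re^{-i\phi}$, so that $Z^{\rm K}_{22}\propto\zeta^2+\frac23ia_*D\zeta^2$. Without its last term, Eq.~(\ref{eom}) reads
\begin{equation}
\ddot\zeta=-\frac{\zeta}{R^3}+\frac{i(2a_++a_*)\dot\zeta}{R^3}-\frac{3ia_*r\dot r\zeta}{R^5}.
\end{equation}
At leading order $D^3\zeta^2=-8\zeta\dot\zeta/R^3+6r\dot r\zeta^2/R^5$. Writing $h_{22}=-8\sqrt{\pi/5}\,(\nu/d_L)\,\hat H_{22}e^{-2i\phi}$, we obtain
\begin{equation}
\hat H^{\rm K}_{22}=\frac{(r\Omega+i\dot r)^2}{2}+\frac{r^2}{2R^3}-\left(a_+-\frac56a_*\right)\frac{r(r\Omega+i\dot r)}{R^3}+\frac{ia_*r^3\dot r}{2R^5}.\label{H22}
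\end{equation}

The part linear in the spins is $-[(a_+-\frac56a_*)r\Omega+i(a_+-\frac43a_*)\dot r]/r^2$. With $\chi_S=(\chi_1+\chi_2)/2$ we have $a_*=2\nu\chi_S$. The transformation in Appendix A of Ref.~\cite{LCZ} shifts $r\Omega$ by $-\nu\chi_S/r^2$ and $1/r$ by $\nu\chi_S\Omega/r$. In EOB variables the linear part therefore becomes
\begin{equation}
-\frac{1}{r^2}\left[\left(a_+-\tfrac76\nu\chi_S\right)r\Omega+i\left(a_+-\tfrac53\nu\chi_S\right)\dot r\right],
\end{equation}
which is the coefficient $c_3^{h_{22}}$ of that paper.

The first terms of Eq.~(\ref{H22}) beyond 3PN order are
\begin{equation}
\hat H_{22}^{S^3}=-\frac{a_+^2}{4r^4}\left[(6a_+-5a_*)r\Omega+i(6a_+-10a_*)\dot r\right],\qquad
\hat H_{22}^{S^4}=\frac{15a_+^4}{16r^5}.
\end{equation}
They enter at 3.5PN and 4PN order. On a circular orbit with $x=\Omega^{2/3}$, Eq.~(\ref{H22}) becomes
$x[1-\frac23(2a_+-a_*)x^{3/2}+a_+^2x^2+\frac43a_*a_+^2x^{7/2}]$.
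The spin series terminates in this case, as found in Ref.~\cite{SSV}.

\section{The higher modes}\label{sec4}

\subsection{Comparison with results for general orbits}

The derivation of Appendix~\ref{appA} also applies to $\ell=1$, where the terms with $f_{vv}$ and $P^2$ are absent. The mass dipole must vanish in the center-of-mass frame. If $P$, $P_2$ and $Q$ are treated as unknowns, this condition returns exactly the values in Eq.~(\ref{cm}). This tests the noncircular 2PN terms at a second value of $\ell$.

For the current quadrupole, Eq.~(\ref{K0}) and the Newtonian term give
\begin{equation}
J_{ij}=-\nu\delta L\,\hat z^{\langle i}\left\{x^{j\rangle}\left[1+\frac{13-68\nu}{28}v^2+\frac{27+30\nu}{14r}\right]+\frac{5(1-2\nu)}{28}r\dot r\,v^{j\rangle}\right\}.
\end{equation}
With $S=m_1a_1+m_2a_2$, Eq.~(\ref{KS}) gives
\begin{align}
J^{\rm NLO}_{ij}=\nu\,\hat z^{\langle i}\bigg\{&x^{j\rangle}\left[\left(-\frac27\delta S+\frac{29-143\nu}{28}a_-\right)v^2+\left(\frac{10}{7}\delta S-\frac{61-71\nu}{28}a_-\right)\frac1r\right]\nonumber\\
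&+r\dot r\,v^{j\rangle}\left(\frac37\delta S-\frac{3-16\nu}{7}a_-\right)\bigg\}.
\end{align}
Both are the known expressions \cite{GI,BMB}.

\subsection{Comparison with quasi-circular modes}

On a circular orbit $D=-im\Omega$. Omitting the terms nonlinear in the spins, Eq.~(\ref{eom}) gives
\begin{equation}
\frac1r=x\left[1+\left(1-\frac\nu3\right)x+\frac{2a_++a_*}{3}x^{3/2}+\left(1-\frac{65}{12}\nu\right)x^2\right].
\end{equation}
Let $\hat h_{\ell m}$ be $h^{\rm src}_{\ell m}$ divided by its Newtonian value.

For the nonspinning $(5,5)$ mode, $d_5=-\delta(\frac73+6\nu-7\nu^2)$, and Eq.~(\ref{main}) gives
\begin{align}
(1-2\nu)\hat h_{55}={}&1-2\nu-\frac{263-688\nu+256\nu^2}{39}x\nonumber\\
&+\left(\frac{9185}{819}-\frac{188765}{3276}\nu+\frac{54428}{819}\nu^2-\frac{10567}{819}\nu^3\right)x^2 .
\end{align}
The last line is the 3.5PN coefficient of Ref.~\cite{Henry}. It tests our formula beyond the order previously known for general orbits.

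For odd $\ell+m$, the part linear in the spins is
\begin{align}
c_{\ell+1}\hat h^{\rm SO}_{\ell m}={}&\frac{\ell+1}{2}\alpha_{\ell-1}x^{1/2}+\frac{\ell+1}{2}\bigg\{\left[\frac32-\frac{m^2(\ell+9)}{2(\ell+1)(2\ell+3)}\right]\alpha_{\ell+1}-2\beta_{\ell-1}-2\nu a_-c_\ell\nonumber\\
&-(\ell-1)\left(1-\frac\nu3\right)\alpha_{\ell-1}-\frac23(2a_++a_*)c_{\ell+1}\bigg\}x^{3/2}.\label{circSO}
\end{align}
For $(2,1)$ this reproduces the 2PN spin-orbit amplitude of Ref.~\cite{BFH}. For $(3,2)$ the coefficient of $x^{3/2}$ is $(\frac{73}{3}\nu-13)S+(\frac{31}{3}-10\nu)\delta a_-$, in agreement with Ref.~\cite{HMK}. For $\ell\ge6$, Eq.~(\ref{circSO}) goes beyond the 3.5PN order of Ref.~\cite{HMK} even on circular orbits.

\section{Summary}\label{sec5}

We have extended the four 2PN modes on which \texttt{SEOBNREHM} is built to all $(\ell,m)$. The source-moment part of each mode is given by Eqs.~(\ref{mode}) and (\ref{main}) through $(\ell/2+1)$PN order, for any eccentricity, mass ratio and aligned spins. For every $\ell\ge5$ this exceeds the existing 3PN results. For every $\ell$, including $\ell=2$, it also adds the leading terms of all higher powers of the spins.

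The result has three limitations. For $\ell\le3$ the published 3PN modes contain terms that our formula does not, and a model should keep them. The tails, memory and other nonlinear propagation terms must be added separately. Finally, a higher PN order does not by itself guarantee better agreement with NR near merger. We have not implemented these modes and make no claim about matching factors.

\appendix

\section{The 2PN mass moments}\label{appA}

\subsection{Starting point}

Let $\sigma=T^{00}+T^{ii}$, $\sigma_i=T^{0i}$ and $\sigma_{ij}=T^{ij}$. Define potentials by $\Delta U=-4\pi\sigma$, $\Delta U_i=-4\pi\sigma_i$ and $\Delta W_{ij}=-4\pi(\sigma_{ij}-\delta_{ij}\sigma_{kk})-\partial_iU\partial_jU$. The contractions of $\hat w_{iL}$ and $\hat w_{ijL}$ are the harmonic polynomials
\begin{equation}
G_i=w_if-\frac{w^2\partial_if}{2\ell+1},\qquad
H_{ij}=w_iw_jf-\frac{w^2(\delta_{ij}f+2w_{(i}\partial_{j)}f)}{2\ell+3}+\frac{w^4\partial_{ij}f}{(2\ell+1)(2\ell+3)}.
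\end{equation}
The 2PN mass moment is given by Eq.~(2.12) of Ref.~\cite{BDI}. It has the form of the first case of Eq.~(\ref{main}), with
\begin{align}
\nu(c_\ell f+\mathcal S)&=\int f\Sigma,&
\nu\mathcal R&=\int w^2f\sigma+\frac{D^2}{4(2\ell+5)}\int w^4f\sigma,\nonumber\\
\nu\mathcal T&=\int H_{ij}\Sigma_{ij},&
\nu\mathcal V&=\int G_i\Sigma_i+\frac{D^2}{2(2\ell+5)}\int w^2G_i\sigma_i .\label{defs}
\end{align}
The integrals are over $d^3w$, with the finite part taken at infinity. The sources are
\begin{align}
\Sigma&=\sigma+4U\sigma_{ii}-\frac1\pi\left[W_{ij}\partial_{ij}U+2U_i\partial_t\partial_iU+U\partial_t^2U+\tfrac32(\partial_tU)^2-2\partial_iU_j\partial_jU_i\right],\nonumber\\
\Sigma_i&=(1+4U)\sigma_i+\frac1\pi\left[\partial_kU(\partial_iU_k-\partial_kU_i)+\tfrac34\partial_tU\partial_iU\right],\qquad
\Sigma_{ij}=\sigma_{ij}+\frac{\partial_iU\partial_jU}{4\pi}.
\end{align}

For point masses, $\sigma=\sum\tilde\mu_A\delta^3(\bm w-\bm y_A)$ and $\sigma_i=\sum m_A(1+v_A^2/2-U_A)v_A^i\delta^3(\bm w-\bm y_A)$. Here $U_1=m_2/r$ and \cite{BDI}
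\begin{equation}
\frac{\tilde\mu_1}{m_1}=1+\tfrac32v_1^2-\frac{m_2}{r}+\tfrac78v_1^4+\frac{m_2}{r}\left[\tfrac12v_1^2-4\bm v_1\cdot\bm v_2+2v_2^2+\tfrac12(\bm n\cdot\bm v_2)^2+\frac{3m_2-m_1}{2r}\right].\label{mu}
\end{equation}
Pure self-field terms are discarded as in Ref.~\cite{BDI}. Sums over the bodies are done with $\sum m_As_A^n=\nu c_n$ and $\sum m_AU_As_A^n=\nu b_n/r$.

Let $r_A=|\bm w-\bm y_A|$. For any harmonic polynomial $u$, Ref.~\cite{BDI} shows that
\begin{equation}
\int\frac{u}{r_1r_2}=-2\pi Y[u],\qquad Y[u]=r\langle u\rangle,\qquad\langle u\rangle=\int_0^1u(\bm y_2+\theta\bm x)\,d\theta .
\end{equation}
Write $\partial_{Ai}=\partial/\partial y_A^i$. Then $\int u\,\partial_ir_1^{-1}\partial_jr_2^{-1}=-2\pi T_{ij}[u]$, where
\begin{equation}
T_{ij}[u]=\partial_{1i}\partial_{2j}Y[u]=\frac{n_in_j-\delta_{ij}}{r}\langle u\rangle+n_i\langle(1-\theta)\partial_ju\rangle-n_j\langle\theta\,\partial_iu\rangle+r\langle\theta(1-\theta)\partial_{ij}u\rangle.\label{Tij}
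\end{equation}
An integration by parts in $\theta$ gives the trace $T_{kk}[u]=-[u(\bm y_1)+u(\bm y_2)]/r$.

These field integrals occur only at the highest order. After differentiating we may therefore set $\bm y_A=s_A\bm x$ and $\bm v_A=s_A\bm v$. The segment between the bodies is then $\bm w=s\bm x$ with $s=s_2+\theta$. By homogeneity, every average reduces to one of
\begin{equation}
\langle s^n\rangle=\frac{c_{n+2}}{n+1},\qquad\langle(2\theta-1)s^{n-1}\rangle=\frac{g_n}{n},\qquad\langle\theta(1-\theta)s^{n-2}\rangle=\frac{g_n}{n(n-1)}.\label{avg}
\end{equation}
This is the step that allows all $\ell$ to be treated together.

\subsection{The scalar integral}

The compact part of $\int f\Sigma$ is $\sum_A(\tilde\mu_A+4m_AU_Av_A^2)f(\bm y_A)$. Inserting Eq.~(\ref{cm}) in its Newtonian and 1PN terms gives $c_\ell f$, the first two terms of Eq.~(\ref{S}), and all terms with $P$, $\dot P$, $P_2$ or $Q$. Its 2PN terms are
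\begin{equation}
\nu f\left[\tfrac78c_{\ell+4}v^4+\left(\tfrac92b_{\ell+2}+4\nu b_\ell+2\nu^2b_{\ell-2}\right)\frac{v^2}{r}+\frac{\nu^2b_{\ell-2}\dot r^2}{2r}+\frac{4c_{\ell+2}-b_\ell}{2r^2}\right].\label{Sc}
\end{equation}

Split $W_{ij}=\sum m_A(v_A^iv_A^j-\delta_{ij}v_A^2)/r_A+N_{ij}$, with $N_{ij}=-\Delta^{-1}(\partial_iU\partial_jU)$. Let $\mathcal D_A=\bm v\cdot\partial_A$. We first leave out $N_{ij}$. The first three field terms of $\Sigma$ then give
\begin{equation}
2\nu\left(\mathcal D_1^2+\mathcal D_2^2+\sum_A\dot{\bm v}_A\cdot\partial_A\right)Y[f]-\frac{4\nu}{r}\left[v_1^2f(\bm y_2)+v_2^2f(\bm y_1)\right].\label{Sq}
\end{equation}
The last two field terms give
\begin{equation}
\nu\left[6(\bm v_1\cdot\partial_1)(\bm v_2\cdot\partial_2)-8(\bm v_2\cdot\partial_1)(\bm v_1\cdot\partial_2)\right]Y[f]=2\nu^2\mathcal D_1\mathcal D_2Y[f].
\end{equation}
Since $\dot{\bm v}_A=-\bm y_A/r^3$ and $Y[f]$ has degree $\ell+1$, the acceleration term is $-2\nu c_{\ell+2}f/r^2$. It cancels the $c_{\ell+2}$ term of Eq.~(\ref{Sc}). The last term of Eq.~(\ref{Sq}) is $-4\nu^3b_{\ell-2}v^2f/r$. The remaining terms follow from Eq.~(\ref{avg}) and
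\begin{align}
(\mathcal D_1^2+\mathcal D_2^2+\nu\mathcal D_1\mathcal D_2)Y[f]={}&(2-\nu)\left[\frac{v^2-\dot r^2}{r}\langle f\rangle+\dot r\langle(2\theta-1)f_v\rangle\right]\nonumber\\
&+r\left\langle\left[1-(2-\nu)\theta(1-\theta)\right]f_{vv}\right\rangle .
\end{align}
This accounts for all of Eq.~(\ref{S}) except $d_\ell$.

That coefficient comes from the cubic term $-\pi^{-1}\int fN_{ij}\partial_{ij}U$, first evaluated for any $\ell$ in Ref.~\cite{BDI}. We give a short derivation in the form needed here. Consider the part proportional to $m_1^2m_2$. Put $\bm\rho=\bm w-\bm y_1$ and $f=\sum_pf_p$, where $f_p$ is harmonic and homogeneous of degree $p$ in $\bm\rho$. There are two contributions.

The first comes from $N^{11}_{ij}=\frac14m_1^2(\rho_i\rho_j-\rho^2\delta_{ij})/\rho^4$. We integrate by parts twice and use
\begin{equation}
\partial_{ij}(f_pN^{11}_{ij})=\frac{m_1^2(p^2+3p-2)f_p}{4\rho^4}.
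\end{equation}

The second comes from the $m_1m_2$ part of $N_{ij}$. We move $\Delta^{-1}$ onto the other factor and integrate by parts once. This gives $-(2m_1^2m_2/\pi)\int r_2^{-1}\partial_j(\Phi_{ij}\partial_i\rho^{-1})$, where
\begin{equation}
\Phi_{ij}=\Delta^{-1}(f\,\partial_{ij}\rho^{-1})=\tfrac12\partial_{1i}\partial_{1j}Y[f]\big|_{\bm y_2=\bm w}.
\end{equation}
For the term $f_p$, the vector $\rho_i\Phi_{ij}/\rho$ equals
\begin{equation}
0\quad(p=0),\qquad-\frac14\left(\partial_jf_1+\frac{\rho_jf_1}{\rho^2}\right)\quad(p=1),\qquad\frac{1}{2(p+1)}\left(\frac{\partial_jf_p}{p}-\frac{\rho_jf_p}{\rho^2}\right)\quad(p\ge2).
\end{equation}
Hence $\partial_j(\Phi_{ij}\partial_i\rho^{-1})=\eta_pf_p/(2\rho^4)$, with $\eta_0=0$, $\eta_1=-1$, and $\eta_p=1$ for $p\ge2$.

Now $\Delta^{-1}(f_p/\rho^4)=-f_p/[(4p-2)\rho^2]$, so the two contributions add up to
\begin{equation}
-\frac{m_1^2m_2}{r^2}\sum_p\frac{p^2+3p-2+4\eta_p}{4p-2}\,f_p\big|_{\bm\rho=-\bm x}.
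\end{equation}
The fraction is $\gamma_p$, and $f_p|_{\bm\rho=-\bm x}=(-1)^p\binom\ell ps_1^{\ell-p}f(\bm x)$. Adding the part with $1\leftrightarrow2$ gives $-\nu d_\ell f/r^2$, as required.

These steps leave no boundary terms at infinity. The large-$w$ expansions of $1/r_A$, $N^{11}_{ij}$ and $\Phi_{ij}$ have coefficients polynomial in $\bm y_1$ and $\bm y_2$. A boundary term built from such coefficients would be a polynomial of degree $\ell-2$, by dimensional analysis. Such a polynomial cannot be a trace-free tensor of rank $\ell$.

The only nonpolynomial coefficients occur in the $m_1m_2$ part of $N_{ij}$. They multiply the decaying harmonics $\hat w_P/|\bm w|^{2p+1}$, whose products with $\Phi_{ij}$ expand in rational functions of $\bm w$. A boundary term requires the part of degree $-1$ of such a product. That part is odd under $\bm w\to-\bm w$ and has zero angular average.

\subsection{The vector and tensor integrals}

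Eq.~(\ref{R}) follows directly from Eqs.~(\ref{cm}), (\ref{defs}) and (\ref{mu}).

Let $\bm\Gamma$ be any vector of harmonic polynomials. In $\int\Gamma_b\Sigma_b$, the term $\partial_kU\partial_bU_k$ gives $-2\nu v_k(s_1T_{bk}+s_2T_{kb})[\Gamma_b]$. The term with $\partial_tU$ gives $\frac32\nu v_k(s_2T_{bk}+s_1T_{kb})[\Gamma_b]$. Using $T_{kk}$ for the remaining term, we find
\begin{align}
\int\Gamma_b\Sigma_b={}&\sum_Am_A\left(1+\tfrac12v_A^2+3U_A\right)\bm v_A\cdot\bm\Gamma(\bm y_A)+\frac{2\nu\delta}{r}\,\bm v\cdot\left[\bm\Gamma(\bm y_1)+\bm\Gamma(\bm y_2)\right]\nonumber\\
&+\nu v_k\left[\frac\delta4(T_{bk}+T_{kb})-\frac74(T_{bk}-T_{kb})\right][\Gamma_b].\label{vec}
\end{align}
For $\bm\Gamma=\bm G$, we have at $\bm w=\bm x$
\begin{gather}
\bm v\cdot\bm G=G_v,\qquad\bm n\cdot\bm G=\frac{(\ell+1)rf}{2\ell+1},\qquad\nabla\cdot\bm G=\frac{(\ell+1)(2\ell+3)}{2\ell+1}f,\nonumber\\
n_bv_k\partial_kG_b=\frac{(\ell+1)^2\dot rf+(\ell+2)\chi}{2\ell+1}.
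\end{gather}
Eqs.~(\ref{Tij}) and (\ref{avg}) then give
\begin{align}
v_k(T_{bk}-T_{kb})[G_b]&=-\frac{\ell+2}{\ell+1}\,c_{\ell+2}\frac{G_v}{r},\nonumber\\
(2\ell+1)\,v_k(T_{bk}+T_{kb})[G_b]&=(\ell+2)g_{\ell+1}\dot rf+\left[b_{\ell+1}+\frac{(\ell+2)(2\ell+3)}{\ell(\ell+1)}g_{\ell+1}\right]\chi .
\end{align}
Together with Eq.~(\ref{cm}) and the identity $\delta\,b_n=\nu b_{n-1}-b_{n+1}$, this is Eq.~(\ref{V}).

Finally, $\mathcal T=c_{\ell+4}H_{ij}v^iv^j-T_{ij}[H_{ij}]$. The tensor $H_{ij}$ is traceless and satisfies
\begin{equation}
\partial_jH_{ij}=\frac{(\ell+2)(2\ell+5)}{2\ell+3}G_i,\qquad w_iw_jH_{ij}=\frac{(\ell+1)(\ell+2)\,w^4f}{(2\ell+1)(2\ell+3)}.
\end{equation}
Inserting these in Eq.~(\ref{Tij}) gives Eq.~(\ref{T}).

\section{The current moments}\label{appB}

Let $\bm F=\nabla f\times\bm w$ and $E_{bc}=w_{(b}F_{c)}-w^2\partial_{(b}F_{c)}/(2\ell+1)$. The 1PN current moment, Eq.~(2.13) of Ref.~\cite{BDI}, becomes
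\begin{equation}
\frac{\ell+1}{2}K=\int F_b\Sigma_b+\frac{D^2}{2(2\ell+3)}\int w^2F_b\sigma_b-\frac{(2\ell+1)\,D}{(\ell+2)(2\ell+3)}\int E_{bc}\Sigma_{bc}.\label{Kdef}
\end{equation}
The field $\bm F$ is harmonic and divergence free, and $\nabla\times\bm F=(\ell+1)\nabla f$. On the orbital plane $\bm F=\psi\,\zh\times\bm w$. It follows that
\begin{equation}
\partial_{1b}Y[F_b]=-\partial_{2b}Y[F_b]=\bm n\cdot\langle\bm F\rangle=\frac{\zh\cdot(\bm y_2\times\bm y_1)}{r}\langle\psi\rangle\equiv\mathcal W .
\end{equation}
In the center-of-mass frame $\langle\psi\rangle=c_{\ell+1}\psi(\bm x)/\ell$.

\subsection{Terms without spin}

We use Eq.~(\ref{vec}) with $\bm\Gamma=\bm F$. Here $\bm v\cdot\bm F(\bm x)=L\psi$, and
\begin{equation}
v_kT_{bk}[F_b]=\mathcal D_2\mathcal W=-\frac{s_1L\langle\psi\rangle}{r},\qquad
v_kT_{kb}[F_b]=-\mathcal D_1\mathcal W=-\frac{s_2L\langle\psi\rangle}{r}.
\end{equation}
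The last line of Eq.~(\ref{vec}) is therefore $\nu(2-\nu)L\langle\psi\rangle/r$. With the other terms, this gives the Newtonian moment and the first line of Eq.~(\ref{K0}).

The field part of $\Sigma_{bc}$ does not contribute, because it would be a trace-free pseudotensor built from the single vector $\bm x$. The compact parts of the last two integrals of Eq.~(\ref{Kdef}) are $\nu c_{\ell+3}Lr^2\psi$ and
\begin{equation}
\nu c_{\ell+3}L\left[r\dot r\psi-\frac{r^2D\psi}{2\ell+1}\right]=\frac{\nu c_{\ell+3}L}{2\ell+1}\left[(2\ell+3)r\dot r\psi-D(r^2\psi)\right].
\end{equation}
Since $L$ is constant at this order, they give the second line of Eq.~(\ref{K0}).

\subsection{Terms linear in spin}

We take the spin $S_1=m_1a_1$ and write $\bm y$, $\bm u$ for the position and velocity of body 1. For a symmetric test tensor $\Theta_{\mu\nu}$, the spin part of the pole-dipole stress-energy tensor \cite{BMB} satisfies
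\begin{equation}
\int d^4w\sqrt{-g}\,T^{\mu\nu}\Theta_{\mu\nu}=\int dt\,S^{\rho\mu}u^\nu\nabla_\rho\Theta_{\mu\nu},\qquad u^\nu=(1,\bm u).
\end{equation}
To the required order, $S^{ij}=(1+u^2/2-2U)S_1\epsilon_{ij3}$, $S^{j0}=S^{jk}u^k$ and $\sqrt{-g}=1+2U$. The only Christoffel symbol that contributes is $\Gamma^0_{0j}=-\partial_jU$.

Choose $\Theta_{0i}$ to be $\frac12(1+2U)F_i$ times a test function of time, with the other components zero. We obtain
\begin{align}
\int(1+4U)F_i\sigma_i&=\frac{S_1}{2}\Big\{\left(1+\tfrac12u^2\right)(\nabla\times\bm F)_z+3(\nabla U\times\bm F)_z+u_i(\bm u\times\zh)\cdot\nabla F_i+D\left[(\bm u\times\zh)\cdot\bm F\right]\Big\}\nonumber\\
&=\frac{S_1}{2}\Big\{(\ell+1)\left(1+\tfrac32u^2\right)\psi+4\psi\,\bm y\cdot\nabla U-2D(\bm y\cdot\bm u\,\psi)\Big\}.\label{sp1}
\end{align}
Here $\psi$ is evaluated at $\bm y$. In the second line we used $\dot{\bm u}=\nabla U$ and the fact that the third term equals $\ell u^2\psi-(\bm y\cdot\bm u)D\psi$.

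At leading order, $\int\Gamma_i\sigma_i=\frac12S_1(\nabla\times\bm\Gamma)_z$ and $\sigma_{bc}=2u_{(b}\sigma_{c)}$. On the plane,
\begin{equation}
2E_{bc}u_c=\zh\cdot(\bm w\times\bm u)\left[\psi w_b-\frac{w^2\partial_b\psi}{2\ell+1}\right]+(\zh\times\bm w)_b\left[(\bm w\cdot\bm u)\psi-\frac{w^2\,\bm u\cdot\nabla\psi}{2\ell+1}\right].
\end{equation}
Taking the curls gives
\begin{equation}
\int w^2F_b\sigma_b=\frac{S_1}{2}(\ell+3)y^2\psi,\qquad
\int E_{bc}\sigma_{bc}=\frac{S_1}{2}\,\frac{\ell+2}{2\ell+1}\left[4\ell(\bm y\cdot\bm u)\psi-3y^2D\psi\right].\label{sp2}
\end{equation}

Among the field terms, only the two containing $U_k$ contribute at this order. They follow from the nonspinning ones by replacing $m_1\bm v_1$ with $\frac12S_1\zh\times\partial_1$:
\begin{equation}
-m_2S_1\,\zh\cdot\left[(\partial_1\times\partial_2)\mathcal W+\partial_1\times\frac{\bm F(\bm y_1)+\bm F(\bm y_2)}{r}\right]=\frac{m_2S_1}{r}\left[2s_1^\ell-(\ell+1)s_1^{\ell-1}\right]\psi(\bm x).\label{sp3}
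\end{equation}
We used Euler's relation, which gives $\zh\cdot(\partial_1\times\partial_2)\mathcal W=-\ell\langle\psi\rangle/r$ for collinear positions. The term $2s_1^\ell$ cancels the $\bm y\cdot\nabla U$ term of Eq.~(\ref{sp1}).

Inserting Eqs.~(\ref{sp1}), (\ref{sp2}) and (\ref{sp3}) in Eq.~(\ref{Kdef}), body 1 contributes to $K$ the amount
\begin{equation}
S_1\left\{\left(1+\tfrac32u^2-2U_1\right)\psi+\frac{1}{\ell+1}\left[\frac{\ell+9}{2(2\ell+3)}D^2(y^2\psi)-4D(\bm y\cdot\bm u\,\psi)\right]\right\}.
\end{equation}
We add body 2 and set $\bm y_A=(s_A+P)\bm x$. This gives the leading spin term, which is contained in $Z^{\rm K}_{\ell m}$, and the first line of Eq.~(\ref{KS}).

The shift $\bm\xi=\nu a_-\zh\times\bm v$ in Eq.~(\ref{cm}) also changes the Newtonian part of $K$, by
\begin{equation}
\frac{2\nu c_\ell}{\ell+1}\left[L\,\bm\xi\cdot\nabla\psi+\psi\,\zh\cdot(\bm\xi\times\bm v+\bm x\times\dot{\bm\xi})\right].
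\end{equation}
With $L\,\zh\times\bm v=r\dot r\bm v-v^2\bm x$, this gives the second line of Eq.~(\ref{KS}).

\section{All orders in spin}\label{appC}

We now count $a/r$ as being of order unity and work to first order in $\varepsilon$. Nonlinear field terms, corrections from the acceleration, and the terms with $\sigma_{ij}$ or second time derivatives are all $O(\varepsilon^2)$. Each black hole may therefore be treated as a linearized Kerr source with position $\bm y$, velocity $\bm u$ and spin $m\bm a$.

In its rest frame, this source has a mass density $\varrho$ and a current $\bm j$. They act on harmonic polynomials as \cite{VS,SSV}
\begin{equation}
\int\varrho\,p=m\cos(\bm a\cdot\nabla)\,p(\bm y),\qquad\int\bm j\cdot\bm\Gamma=\frac m2\,\overline{\bm a\cdot\nabla\times\bm\Gamma}.
\end{equation}
The bar denotes the average over $\bm w=\bm y+i\tau\bm a$ with $-1\le\tau\le1$. In particular, $\overline{\bm a\cdot\nabla p}=\sin(\bm a\cdot\nabla)\,p(\bm y)$. A boost gives $\sigma=\varrho+4\bm u\cdot\bm j$ and $\sigma_i=j_i+\varrho u_i$.

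Since $\nabla\times\bm F=(\ell+1)\nabla f$, Eq.~(\ref{Kdef}) gives
\begin{equation}
K=m\sin(\bm a\cdot\nabla)f+\frac{2m}{\ell+1}\cos(\bm a\cdot\nabla)\,\bm u\cdot\bm F .
\end{equation}
Since $\nabla\times\bm G=(2\ell+3)\bm F/(2\ell+1)$, the mass moment is
\begin{align}
I&=m\cos(\bm a\cdot\nabla)f+2m\,\overline{(\bm u\times\bm a)\cdot\nabla f}-\frac{2m}{\ell+1}\,\overline{(\bm u\cdot\nabla)(\bm a\cdot\bm F)}\nonumber\\
&=m\cos(\bm a\cdot\nabla)f-\frac{2m}{\ell+1}\sin(\bm a\cdot\nabla)\,\bm u\cdot\bm F .
\end{align}
In the second line we used $(\bm u\cdot\nabla)(\bm a\cdot\bm F)-(\bm a\cdot\nabla)(\bm u\cdot\bm F)=(\bm u\times\bm a)\cdot\nabla\times\bm F$.

Combining the two moments and summing over the bodies,
\begin{equation}
I+iK=\sum_Am_A\left[f+\frac{2i}{\ell+1}(\bm w\times\bm v_A)\cdot\nabla f\right]_{\bm w=\bm y_A+i\bm a_A}.
\end{equation}
This is the nonspinning moment with each position displaced by $i\bm a_A$, a multipolar version of the Newman--Janis shift \cite{NJ}. For $\ell=1$, the condition $I=0$ gives the spin term of Eq.~(\ref{cm}). Inserting $\bm y_A=s_A\bm x+\nu a_-\zh\times\bm v$ and keeping the first order in the velocity yields Eq.~(\ref{ZK}).

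\end{document}
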